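\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Sharp Schauder estimates for L\'evy operators with drift]
{Sharp Schauder Estimates for L\'evy Operators with Drift,
and Non-uniqueness at the Critical Exponent}
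\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Schauder estimates for the parabolic equation driven by an arbitrary
L\'evy generator and an irregular drift. A lower bound of order $\alpha$ on the
second moments of the small jumps yields the full gain of $\alpha$ derivatives.
A lower bound on the real part of the symbol alone yields the same gain up to a
factor $|\log r|^{1-\alpha/2}$, and this power is optimal. The H\"older condition
$\beta>1-\alpha$ on the drift is relaxed to a Dini condition, which is necessary
already for the fractional Laplacian. At the endpoint $\beta=1-\alpha$, the
associated SDE is weakly well posed for small drifts. In contrast, for every
$\alpha$-stable noise with $\alpha<1$ we construct a $C^{1-\alpha}$ drift,
autonomous if $d\ge2$, for which uniqueness in law fails from every starting point.
\end{abstract}

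\maketitle

\section{Introduction and main estimates}

We study the regularity of solutions to the Cauchy problem
\begin{equation}\label{eq:PDE}
 \p_tu+\lambda u-Lu-b\cdot\nabla u=h\quad\text{in }(0,T)\times\R^d,\qquad u(0)=f,
\end{equation}
where $\lambda\ge0$ and $L$ generates a L\'evy process $Z$ in $\R^d$:
\[
 Lg(x)=\tfrac12\tr(Q\nabla^2g(x))+a_0\cdot\nabla g(x)
 +\int_{\R^d}\big(g(x+z)-g(x)-\mathbf 1_{|z|\le1}\,z\cdot\nabla g(x)\big)\nu(\dd z).
\]
Here $Q$ is symmetric and non-negative, $a_0\in\R^d$, and
$M_L:=\tr Q+\int(1\wedge|z|^2)\nu(\dd z)<\infty$. Up to a reversal of time,
\eqref{eq:PDE} is the Kolmogorov equation of
\begin{equation}\label{eq:SDE}
 \dd X_t=b(t,X_t)\,\dd t+\dd Z_t,\qquad X_0=x.
\end{equation}
A \emph{Lipschitz solution} of \eqref{eq:PDE} is a bounded continuous function,
Lipschitz in $x$ uniformly in $t$, which satisfies the time-integrated equation in
the sense of distributions.

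The real part of the symbol of $-L$ is
\[
 \Psi(\xi):=\tfrac12\,\xi\cdot Q\xi+\int_{\R^d}(1-\cos\xi\cdot z)\,\nu(\dd z).
\]
Fix $\alpha\in(0,2)$. We use two non-degeneracy conditions, each with some
$\kappa>0$ and $r_0\in(0,1]$:
\begin{gather}
 e\cdot Qe+\int_{|z|\le r}|e\cdot z|^2\,\nu(\dd z)\ge\kappa r^{2-\alpha},
 \qquad |e|=1,\quad 0<r\le r_0;\tag{\textbf A}\label{A}\\
 \Psi(\xi)\ge\kappa|\xi|^\alpha,\qquad|\xi|\ge1/r_0.\tag{\textbf B}\label{B}
\end{gather}
Condition \eqref{A} goes back to Orey \cite{Ore68} and Picard \cite{Pic96}. It holds
for all non-degenerate $\alpha$-stable processes, and it implies \eqref{B} with
$\kappa/3$ in place of $\kappa$. We set
\[
 \gamma:=0\ \text{ when working under \eqref{A}},\qquad
 \gamma:=1-\frac\alpha2\ \text{ when working under \eqref{B}}.
\]

A \emph{modulus} is a continuous, concave, non-decreasing function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Let $C^\omega$ be the space
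of bounded $g$ with $[g]_\omega:=\sup_{x\ne y}|g(x)-g(y)|/\omega(|x-y|)<\infty$.
With $\Delta_j$ the dyadic blocks recalled below, put
\[
 \omega_j:=\omega(2^{-j}),\qquad \Phi_j:=2^{-\alpha j}j^{\gamma},\qquad
 \|g\|_{\cX}:=\|g\|_\infty+\sup_{j\ge1}\frac{\|\Delta_jg\|_\infty}{\omega_j\Phi_j}.
\]
If $\omega(r)=r^\beta$ and $\gamma=0$, then $\cX$ is the H\"older--Zygmund space
$C^{\alpha+\beta}$. For functions of $(t,x)$, all spatial norms and seminorms
include a supremum over $t\in[0,T]$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$. Assume \eqref{A} or \eqref{B}, and let the modulus $\omega$ satisfy
\begin{equation}\label{D}
 \int_0^1\frac{\omega(r)}{r^{2-\alpha}}\,|\log r|^{\gamma}\,\dd r<\infty.
 \tag{\textbf D}
\end{equation}
For all $b,h\in L^\infty_TC^\omega_x$ and $f\in\cX$, equation \eqref{eq:PDE} has a
unique Lipschitz solution. It is $C^1$ in $x$, and
\begin{equation}\label{eq:main}
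 \|u\|_{\cX}\le C\Big(\|f\|_{\cX}+[h]_\omega+(T\wedge\lambda^{-1})\|h\|_\infty\Big).
\end{equation}
The constant depends only on $d,\alpha,\kappa,r_0,\omega,[b]_\omega$ and, under
\eqref{B}, on $M_L$.
\end{theorem}

In particular, if $b,h$ are $\beta$-H\"older, $\alpha+\beta>1$ and
$f\in C^{\alpha+\beta}$, then $u\in L^\infty_TC^{\alpha+\beta}_x$ under \eqref{A}, and
$\|\Delta_ju\|_\infty\le Cj^{1-\alpha/2}2^{-(\alpha+\beta)j}$ under \eqref{B}.
The next theorem shows that the lower bound on the symbol, the logarithmic loss and
the Dini condition are all sharp.

\begin{theorem}\label{thm:sharp}
Let $\alpha\in(0,2)$ and $\beta\in(0,1)$ with $\alpha+\beta>1$. Fix $T>0$ and
$\lambda\ge0$, and take $f=0$.
\begin{enumerate}[\rm(i)]
\item If $\|u\|_{C^{\alpha+\beta}}\le C\|h\|_{C^\beta}$ for all Lipschitz solutions
with $b=0$, then \eqref{B} holds. If $\Psi(\xi)=O(|\xi|^\alpha)$ at infinity, then this
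estimate, \eqref{A} and \eqref{B} are equivalent.
\item For every $\alpha'\in(\alpha,2)$ there are a symmetric pure jump generator $L$
satisfying \eqref{B} and $\int|z|^{\alpha'}\nu(\dd z)<\infty$, and a function
$h\in L^\infty_TC^\beta_x$, such that the solution with $b=0$ obeys
\[
 \limsup_{j\to\infty}\
 \frac{\|\Delta_ju(T)\|_\infty}{j^{1-\alpha/2}\,2^{-(\alpha+\beta)j}}>0 .
\]
\item Let $L=\Delta^{\alpha/2}$, and let $\omega$ be any modulus with
$\int_0^1\omega(r)r^{\alpha-2}\dd r=\infty$. There are $h\in C_b^\infty(\R^d)$ and
time-independent drifts $b$ of arbitrarily small $C^\omega$-norm for which
\eqref{eq:PDE} has no Lipschitz solution.
\end{enumerate}
\end{theorem}

By (iii), gradient bounds are lost at the critical exponent $\beta=1-\alpha$. What
remains true there depends on the size of the drift.

\begin{theorem}\label{thm:crit}
Let $\alpha\in(0,1)$.
\begin{enumerate}[\rm(i)]
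\item Assume \eqref{A} and let $s\in(\alpha,1)$. There is
$\eps_0=\eps_0(d,\alpha,s,\kappa)>0$ with the following property. Suppose that $b$ is
bounded and that, for some $r_1>0$,
\begin{equation}\label{eq:small}
 |b(t,x)-b(t,y)|\le\eps_0|x-y|^{1-\alpha}\quad\text{whenever }|x-y|\le r_1 .
\end{equation}
Then \eqref{eq:SDE} has a weak solution, unique in law, and Lipschitz solutions of
\eqref{eq:PDE} satisfy
\begin{equation}\label{eq:crit}
 \|u\|_{C^s}\le C\big(\|f\|_{C^s}+\|h\|_{C^{s-\alpha}}\big),
 \qquad C=C(d,\alpha,s,\kappa,r_0,r_1,T,\|b\|_\infty).
\end{equation}
\item Let $Lg(x)=\int(g(x+z)-g(x))\nu(\dd z)$, where $\nu(|z|>r)=O(r^{-\alpha})$ as
$r\to0$; for instance, let $\nu$ be any $\alpha$-stable L\'evy measure. There is a
bounded drift $b$, $(1-\alpha)$-H\"older in $(t,x)$ and independent of $t$ if
$d\ge2$, such that for every $x\in\R^d$ equation \eqref{eq:SDE} has two strong
solutions on $[0,T]$ with different laws.
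\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item Condition \eqref{A} involves no symmetry, no upper bound and no comparison with a
stable measure. It covers the atomic measure
$\sum_{i\le d}\sum_{k\ge0}2^{\alpha k}\delta_{2^{-k}e_i}$, and processes whose
coordinates are independent and stable with arbitrary indices $\alpha_i\ge\alpha$.
\item Under \eqref{A}, with $\omega(r)=r^\beta$ and $s=\alpha+\beta$, the proof gives
the constant $C(1+[b]_\omega^{s/(s-1)})$ in \eqref{eq:main}. This is the dependence on
$b$ obtained in \cite{LZ26}.
\item The uniqueness proof in Theorem \ref{thm:crit}(i) uses smallness only through
\eqref{eq:crit}. Hence, for the operators in Theorem \ref{thm:crit}(ii), there is no
$s\in(\alpha,1)$ for which \eqref{eq:crit} holds uniformly on all bounded sets of
drifts in $L^\infty_TC_x^{1-\alpha}$.
\item Two questions are not settled here. We do not know whether the drift in Theorem
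\ref{thm:crit}(ii) can be autonomous when $d=1$. Nor do we characterize the operators
without logarithmic loss when $\Psi$ has no upper bound of order $\alpha$.
\end{enumerate}
\end{remark}

For $\alpha<1$ the drift has higher order than the diffusion, and $1-\alpha$ is the
H\"older exponent singled out by scaling. For the fractional Laplacian, Silvestre
proved differentiability of solutions when $\beta>1-\alpha$ \cite{Sil12a}, and a
H\"older estimate with a small exponent when $\beta=1-\alpha$ \cite{Sil12b}. Schauder
estimates for other stable-like operators were obtained in \cite{CMP20,LZ22,HWW24},
under restrictions on $\alpha$ or on the L\'evy measure. The work closest to ours is
that of Li and Zhao \cite{LZ26}. They proved the $C^{\alpha+\beta}$ estimate for every
non-degenerate $\alpha$-stable operator with $\alpha\in(0,1)$ and
$\beta\in(1-\alpha,1)$, and indicated an extension to kernels lying between two stable
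measures. Their argument applies a dyadic maximum principle in the spirit of
\cite{WZ11} on each ray of the L\'evy measure.

Less is known beyond the stable-like class. Without drift, Schauder estimates follow
from gradient bounds for the semigroup \cite{Kuh19}, which hold under two-sided bounds
on the symbol \cite{SSW12}. An $L^p$-theory for very singular measures with two-sided
bounds is developed in \cite{DR26}. Under a lower bound on the symbol alone, Chen, Zhang
and Zhao \cite{CZZ17} proved estimates with drift in $B^{\alpha+\beta}_{p,\infty}$ for
$p<\infty$. Passing from these to H\"older spaces costs $d/p$ derivatives. Theorems
\ref{thm:main} and \ref{thm:sharp}(ii) show that their estimate is false for $p=\infty$,
and determine the exact loss.

As for \eqref{eq:SDE}, Tanaka, Tsuchiya and Watanabe \cite{TTW74} showed that uniqueness
in law can fail when $\beta<1-\alpha$. At $\beta=1-\alpha$, Zhao \cite{Zha19} proved
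uniqueness under a smallness condition like \eqref{eq:small}, for symmetric stable
measures satisfying a cone condition. He asked whether uniqueness can fail for the
isotropic process and some $b\in C^{1-\alpha}(\R^d)$, and whether his uniqueness result
extends to the cylindrical process. Theorem \ref{thm:crit} answers both questions
affirmatively, the first for $d\ge2$. A different phenomenon, pathwise non-uniqueness
in the presence of uniqueness in law, was recently exhibited for Brownian noise in
\cite{HR26}.

Our estimates come from applying the maximum principle to a local average of a power
$v^p$ of a dyadic block $v$. Under \eqref{A} we take $p=2$ and average at scale $2^{-j}$.
Under \eqref{B} we average at scale one and let $p$ grow like $j$. The use of $v^{p/2}$
and of Plancherel's theorem comes from \cite{CZZ17}, which rests on the Bernstein
inequality of \cite{CMZ07}; the new point is a localized inequality with the right
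dependence on $p$. The example in Theorem \ref{thm:sharp}(ii) uses logarithmically many
random jumps, as in the Alon--Roichman theorem \cite{AR94}. The drift in Theorem
\ref{thm:crit}(ii) is a lacunary sum of standing waves, each of which amplifies the bias
produced by the next finer one. Errors caused by the noise are corrected from scale to
scale, an idea that goes back to von Neumann \cite{vN56}.

\medskip

It remains to fix notation. Let $\chi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ on
$B_{3/4}$ and to $0$ outside $B_1$. Put $S_j:=\chi(2^{-j}D)$ and $\Delta_j:=S_j-S_{j-1}$.
The \emph{spectrum} of a function is the support of its Fourier transform. The spectrum
of $\Delta_jg$ lies in $2^j\cA$, where $\cA:=\{3/8\le|\xi|\le1\}$. We use Bernstein's
inequalities and the equivalence
$\|g\|_{C^s}\asymp\|g\|_\infty+\sup_{j\ge1}2^{sj}\|\Delta_jg\|_\infty$, $s>0$, which is
the definition of $C^s$ for integer $s$ in the estimates above; see \cite{BCD11}. We
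write $\varrho_n$ for a smooth, even, non-negative mollifier at scale $2^{-n}$. A
function of $(t,x)$ is called \emph{regular} if it and all its $x$-derivatives are
bounded and Lipschitz in $t$, uniformly in $x$.

\section{Maximum principles}

\subsection{The classical principle and local averages}

In this section $B:[0,T]\times\R^d\to\R^d$ is bounded and measurable, with
$\|\nabla B\|_\infty<\infty$.

\begin{lemma}\label{lem:mp}
Let $w$ be regular and $\p_tw+\mu w-Lw-B\cdot\nabla w\le H$, with constants
$\mu,H\ge0$. Then
\[
 w(t,x)\le\e^{-\mu t}\sup w(0,\cdot)+H\int_0^t\e^{-\mu s}\dd s .
\]
In particular, $w\le\max\{\sup w(0,\cdot),H/\mu\}$ if $\mu>0$.
\end{lemma}

\begin{proof}
Let $\dd X_s=B(t-s,X_s)\dd s+\dd Z_s$, $X_0=x$. Apply It\^o's formula to
$\e^{-\mu s}w(t-s,X_s)$ on $[0,t]$ and take expectations.
\end{proof}

Let $\phi(x):=c_d(1+|x|^2)^{-d}$ have integral one, and let
$\phi_\rho:=\rho^{-d}\phi(\cdot/\rho)$. Then
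\begin{equation}\label{eq:phi}
 \phi(x+z)\le C(1+|z|)^{2d}\phi(x),\qquad(1+|x|)|\nabla\phi(x)|\le C\phi(x).
\end{equation}
For $K_\rho:=\rho^{-d}K(\cdot/\rho)$, the first bound and Minkowski's inequality give the
pointwise estimate
\begin{equation}\label{eq:young}
 \phi_\rho*|K_\rho*g|^2\le C\,\|(1+|\cdot|)^dK\|_{L^1}^2\ \phi_\rho*|g|^2 .
\end{equation}
At frequency $2^j$, $j\ge1$, we use the parameters
\begin{equation}\label{eq:param}
 (p,\rho):=(2,2^{-j})\ \text{ under \eqref{A}},\qquad
 (p,\rho):=(4j,1)\ \text{ under \eqref{B}}.
\end{equation}
In both cases, every bounded real $v$ with spectrum in $2^j\cA$ satisfies
\begin{equation}\label{eq:equiv}
 \|\phi_\rho*v^p\|_\infty^{1/p}\le\|v\|_\infty\le C_0\|\phi_\rho*v^p\|_\infty^{1/p},
 \qquad C_0=C_0(d).
\end{equation}
Indeed, $v=S_{j+1}v$, and the kernel of $S_{j+1}$ has bounded $L^1$-norm and is dominated
by $C(2^j\rho)^d\phi_\rho$. By H\"older's inequality,
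$|v|^p\le C^p(2^j\rho)^d\,\phi_\rho*v^p$, and $(2^j\rho)^{d/p}\le2^d$.

The dissipation will be measured by the carr\'e du champ
\[
 \Gamma(g):=L(g^2)-2gLg=\nabla g\cdot Q\nabla g+\int|D_zg|^2\,\nu(\dd z),
 \qquad D_zg:=g(\cdot+z)-g .
\]

\subsection{Lower bounds for the averaged dissipation}

\begin{lemma}\label{lem:A}
Assume \eqref{A}, and let $\rho=2^{-j}\le r_0$. If $v$ is bounded and real, with spectrum
in $2^j\cA$, then
\[
 \phi_\rho*\Gamma(v)\ge c(d)\,\kappa\,2^{\alpha j}\,\phi_\rho*v^2 .
\]
\end{lemma}

\begin{proof}
The symbols
\[
 \xi\mapsto\chi(\xi/2)\,\frac{i\zeta\cdot\xi}{\e^{i\zeta\cdot\xi}-1},\qquad|\zeta|\le1,
\]
form a bounded family in $C_c^\infty$, because $|\zeta\cdot\xi|\le2<2\pi$ on their
supports. Taking $\zeta=z/\rho$, we see that for $|z|\le\rho$ we have
$z\cdot\nabla v=K_\rho*D_zv$, with $K$ in a bounded subset of the Schwartz space. By
\eqref{eq:young},
\[
 \phi_\rho*|z\cdot\nabla v|^2\le C\,\phi_\rho*|D_zv|^2,\qquad|z|\le\rho .
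\]
Integrating against $\nu$ and using \eqref{A} gives
$\phi_\rho*\Gamma(v)\ge c\kappa\rho^{2-\alpha}\phi_\rho*|\nabla v|^2$. Since $\cA$ stays
away from the origin, $v=\rho\sum_kK^{(k)}_\rho*\p_kv$ with fixed Schwartz functions
$K^{(k)}$. Thus \eqref{eq:young} also yields
$\phi_\rho*v^2\le C\rho^2\phi_\rho*|\nabla v|^2$.
\end{proof}

Under \eqref{B} we need a narrower spectrum. For $\xi_0\in\cA$, set
\[
 \cA_\delta(\xi_0):=\cA\cap\big(B_\delta(\xi_0)\cup B_\delta(-\xi_0)\big).
\]
A function with spectrum in $2^j\cA_\delta(\xi_0)$ looks locally like a cosine. Its $p$-th
power therefore varies on the shorter scale $2^{-j}p^{-1/2}$, which accounts for the
factor $p^{\alpha/2}$ below.

\begin{lemma}\label{lem:B}
Assume \eqref{B}. There are $\delta=\delta(d)\in(0,1/8)$, and $c,j_0>0$ depending only on
$d,\alpha,\kappa,r_0,M_L$, with the following property. Let $j\ge j_0$ and $p=4j$, and let
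$v$ be bounded and real, with spectrum in $2^j\cA_\delta(\xi_0)$. Then $W:=\phi*v^p$
satisfies
\[
 \phi*\Gamma(v^{p/2})\ge c\,p^{\alpha/2}2^{\alpha j}\big(W-\tfrac12\sup W\big).
\]
\end{lemma}

\begin{proof}
Normalize $\sup W=1$, so that $\|v\|_\infty\le C_0$. Put
\[
 g:=v^{p/2}\ge0,\qquad R:=2^j|\xi_0|,\qquad e:=\xi_0/|\xi_0|,\qquad
 \tau:=\frac1{R\sqrt p}.
\]
After the substitution $\xi=\pm\xi_0+\delta\eta$, the symbols
$(|\xi_0|^2-(e\cdot\xi)^2)\,\chi((\xi\mp\xi_0)/(2\delta))$ become $\delta$ times a bounded
family in $C_c^\infty$. Their kernels thus have $L^1$-norm at most $C\delta$, and
\[
 \|\p_e^2v+R^2v\|_\infty\le C(d)\,\delta R^2 .
\]
Suppose that $v(x)\ge1/2$. If $\delta$ is small and $j$ is large, depending only on $d$,
Taylor's formula and Bernstein's inequality give
\[
 \frac{v(x+\tau e)+v(x-\tau e)}2
 \le\Big(1-\frac1{2p}\Big)v(x)+C\Big(\frac\delta p+\frac1{p^2}\Big)
 \le\Big(1-\frac1{4p}\Big)v(x),
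\]
and $v(x\pm\tau e)\ge\frac12-Cp^{-1/2}\ge0$. Hence
$\min_\pm g(x\pm\tau e)\le\e^{-1/8}g(x)$. Replacing $v$ by $-v$ gives the same conclusion
when $v(x)\le-1/2$. Consequently, on all of $\R^d$,
\begin{equation}\label{eq:point}
 g^2\le2^{-p}+C\big(|D_{\tau e}g|^2+|D_{-\tau e}g|^2\big).
\end{equation}

Fix $y$, and let $\zeta:=\phi(\cdot-y)^{1/2}$ and $F:=\zeta g\in H^1(\R^d)$. Then
$\|F\|_2^2=W(y)\le1$. By \eqref{eq:phi}, we have $|\nabla\zeta|\le C\zeta$ and
$|D_z\zeta|^2\le C(1\wedge|z|^2)(\zeta^2+\zeta(\cdot+z)^2)$. Since $\sup W=1$, it follows
that
\begin{equation}\label{eq:loc}
 \|D_zF-\zeta D_zg\|_2^2=\|g(\cdot+z)D_z\zeta\|_2^2\le C(1\wedge|z|^2),
 \qquad\|\nabla F-\zeta\nabla g\|_2^2\le C .
\end{equation}
Together with Plancherel's theorem, this gives
\[
 2(2\pi)^{-d}\int\Psi|\widehat F|^2\,\dd\xi=\int\Gamma(F)\,\dd x
 \le2\,\phi*\Gamma(g)(y)+CM_L .
\]
Now integrate \eqref{eq:point} against $\zeta^2$. Using \eqref{eq:loc}, the bound
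$|\e^{is}-1|^2\le4|s|^\alpha$ and \eqref{B}, we obtain
\begin{align*}
 W(y)&\le2^{-p}+C\tau^2+C\|D_{\tau e}F\|_2^2
 \le2^{-p}+C\tau^2+C\tau^\alpha\int|\xi|^\alpha|\widehat F|^2\,\dd\xi\\
 &\le2^{-p}+C\tau^\alpha+C\tau^\alpha\,\phi*\Gamma(g)(y).
\end{align*}
For large $j$, the first two terms add up to at most $1/2$.
\end{proof}

\subsection{Averaged dyadic maximum principle}

We fix $\delta$ as in Lemma \ref{lem:B}. Under \eqref{A}, we let $j_0$ be the least
positive integer with $2^{-j_0}\le r_0$.

\begin{lemma}\label{lem:dyadic}
Assume \eqref{A} or \eqref{B}, and let $j\ge j_0$. Let $v$ be real and regular, with
spatial spectrum in $2^j\cA_\delta(\xi_0)$, and let
$G:=\p_tv+\lambda v-Lv-B\cdot\nabla v$. Then
\[
 \|v\|_\infty\le C\|v(0)\|_\infty
 +C\Phi_j\big(\|G\|_\infty+\|\nabla B\|_\infty\|v\|_\infty\big).
\]
Under \eqref{A}, $C$ depends only on $d$ and $\kappa$. Under \eqref{B}, it also depends on
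$\alpha,r_0,M_L$.
\end{lemma}

\begin{proof}
Take $(p,\rho)$ from \eqref{eq:param}, and put $g:=v^{p/2}$, $W:=\phi_\rho*v^p$ and
$N^p:=\sup_{t,y}W(t,y)$. Lemmas \ref{lem:A} and \ref{lem:B} give
\[
 \phi_\rho*\Gamma(g)\ge\mu\big(W-\tfrac12N^p\big),\qquad\mu:=cp/\Phi_j .
\]
We have $L(v^p)=2gLg+\Gamma(g)\ge pv^{p-1}Lv+\Gamma(g)$. This is an identity for $p=2$. For
$p=4j$ it follows from $g\ge0$ and the convexity of $s\mapsto s^{p/2}$. Therefore
\begin{equation}\label{eq:vp}
 \p_t(v^p)-L(v^p)-B\cdot\nabla(v^p)\le-\Gamma(g)+pv^{p-1}G .
\end{equation}
Convolution with $\phi_\rho$ commutes with $L$. For the drift, an integration by parts and
\eqref{eq:phi} show that
\[
 \Big|\int\phi_\rho(x-y)\big(B(t,x)-B(t,y)\big)\cdot\nabla(v^p)(t,x)\,\dd x\Big|
 \le C\|\nabla B\|_\infty W(t,y).
\]
Convolving \eqref{eq:vp} with $\phi_\rho$ and using H\"older's inequality, we find
\[
 \p_tW+\mu W-LW-B\cdot\nabla W
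 \le\Big(\frac\mu2+C\|\nabla B\|_\infty\Big)N^p+pN^{p-1}\|G\|_\infty .
\]
By Lemma \ref{lem:mp}, either $N\le\|v(0)\|_\infty$, or
$N\le2\mu^{-1}(C\|\nabla B\|_\infty N+p\|G\|_\infty)$. We conclude by \eqref{eq:equiv}.
\end{proof}

Finally, cover $\cA$ by finitely many balls $B_\delta(\xi_m)$ with $\xi_m\in\cA$. Choose
real even functions $q_m\in C_c^\infty(B_\delta(\xi_m)\cup B_\delta(-\xi_m))$ whose sum is
$1$ near $\cA$, and set
\[
 P_{j,m}:=q_m(2^{-j}D)\Delta_j,\qquad\text{so that}\qquad\Delta_j=\sum_mP_{j,m}.
\]
These operators refine the conic projectors of \cite{LZ26}. They preserve real-valued
functions.

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Step 1: uniqueness.} Let $u$ be a Lipschitz solution, with $h$ merely bounded. The
function $\varrho_n*u$ is regular. It solves \eqref{eq:PDE} with drift $\varrho_n*b$ and
source
\[
 \varrho_n*h+\varrho_n*(b\cdot\nabla u)-(\varrho_n*b)\cdot(\varrho_n*\nabla u)
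 =\varrho_n*h+O\big(\omega_n[b]_\omega\|\nabla u\|_\infty\big).
\]
Applying Lemma \ref{lem:mp} to $\pm\varrho_n*u$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:sup}
 \|u\|_\infty\le\|f\|_\infty+(T\wedge\lambda^{-1})\|h\|_\infty .
\end{equation}
This implies uniqueness.

\emph{Step 2: the a priori estimate.} By concavity, $\omega(|y|)\le(1+2^j|y|)\omega_j$. Hence
\begin{equation}\label{eq:basic}
 \|b-S_jb\|_\infty+2^{-j}\|\nabla S_jb\|_\infty\le C\omega_j[b]_\omega,\qquad
 \|P_{j,m}h\|_\infty\le C\omega_j[h]_\omega .
\end{equation}
Let $P$ be $P_{j,m}$ or $S_j$, with kernel $K$, and define
\begin{align*}
 \mathcal C_Pu(x)&:=P(b\cdot\nabla u)(x)-S_jb(x)\cdot\nabla Pu(x)\\
 &\phantom{:}=\int K(y)\big(b(x-y)-S_jb(x)\big)\cdot\nabla u(x-y)\,\dd y .
\end{align*}
The same bound on $\omega$ yields
\begin{equation}\label{eq:comm}
 \|\mathcal C_Pu\|_\infty\le C\omega_j[b]_\omega\|\nabla u\|_\infty .
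\end{equation}
The function $v:=P_{j,m}u$ is regular, and
\begin{equation}\label{eq:v}
 \p_tv+\lambda v-Lv-S_jb\cdot\nabla v=P_{j,m}h+\mathcal C_{P_{j,m}}u .
\end{equation}
Moreover, $\|v\|_\infty\le C2^{-j}\|\nabla u\|_\infty$ and
$\|v(0)\|_\infty\le C\|\Delta_jf\|_\infty$. Apply Lemma \ref{lem:dyadic} with $B=S_jb$ and
sum over $m$. For $j\ge j_0$, the result is
\[
 \|\Delta_ju\|_\infty\le C\|\Delta_jf\|_\infty
 +C\omega_j\Phi_j\big([h]_\omega+[b]_\omega\|\nabla u\|_\infty\big).
\]
The blocks with $j<j_0$ are bounded by $C\|u\|_\infty$. Thus
\begin{equation}\label{eq:pre}
 \|u\|_{\cX}\le C\big(\|u\|_\infty+\|f\|_{\cX}+[h]_\omega
 +[b]_\omega\|\nabla u\|_\infty\big)<\infty,
\end{equation}
with $C$ independent of $b$. Condition \eqref{D} says that
$\sum_j2^j\omega_j\Phi_j<\infty$. So $u$ is $C^1$ in $x$, and for every $J\ge0$,
\begin{equation}\label{eq:interp}
 \|\nabla u\|_\infty\le C2^J\|u\|_\infty+C\|u\|_{\cX}\sum_{j>J}2^j\omega_j\Phi_j .
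\end{equation}
Choose $J$ so large that the last term can be absorbed in \eqref{eq:pre}. Then
\eqref{eq:sup} gives \eqref{eq:main}. In the setting of Remark \ref{rem}(2), one can take
$2^J\asymp1+[b]_\omega^{1/(s-1)}$.

\emph{Step 3: existence.} Let $b_n,h_n,f_n$ be the convolutions of the data with
$\varrho_n$. Given $(t,x)$, let $\dd X_s=b_n(t-s,X_s)\dd s+\dd Z_s$, $X_0=x$. The noise is
additive, so the derivatives of $x\mapsto X_s$ are bounded by deterministic constants. The
Feynman--Kac formula
\begin{equation}\label{eq:FK}
 u_n(t,x):=\E\Big[\e^{-\lambda t}f_n(X_t)+\int_0^t\e^{-\lambda s}h_n(t-s,X_s)\,\dd s\Big]
\end{equation}
therefore defines a regular solution of the mollified problem. By Step 2,
$\sup_n\|u_n\|_{\cX}<\infty$. The difference $u_n-u_k$ solves the equation with drift $b_n$
and source $h_n-h_k+(b_n-b_k)\cdot\nabla u_k$. By \eqref{eq:sup}, $u_n$ converges uniformly.
By \eqref{eq:interp}, so does $\nabla u_n$. The limit is a Lipschitz solution.
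\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{Necessity of the lower bound on the symbol}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Write $L\e^{i\xi\cdot x}=-\psi(\xi)\e^{i\xi\cdot x}$, so that $\operatorname{Re}\psi=\Psi$.
The functions
\[
 h=\cos\big(\xi\cdot x-t\operatorname{Im}\psi(\xi)\big),\qquad
 u=h\int_0^t\e^{-(\lambda+\Psi(\xi))s}\dd s
\]
satisfy \eqref{eq:PDE} with $b=0$. The assumed estimate gives
$T\wedge(\lambda+\Psi(\xi))^{-1}\le C|\xi|^{-\alpha}$ for $|\xi|\ge1$, and \eqref{B} follows.

Suppose now that \eqref{B} holds and $\Psi(\xi)\le C(1+|\xi|^\alpha)$. Averaging $\Psi$ over
$B_{1/r}$ shows that $\nu(|z|>r)\le C_1r^{-\alpha}$ for $r\le1$. For $K\ge1$, $r\le r_0$ and
$|e|=1$, we deduce that
\[
 \kappa K^\alpha r^{-\alpha}\le\Psi(Ke/r)
 \le\frac{K^2}{2r^2}\Big(e\cdot Qe+\int_{|z|\le r}|e\cdot z|^2\nu(\dd z)\Big)+2C_1r^{-\alpha}.
\]
A large fixed $K$ gives \eqref{A}, with a new constant $\kappa$. Finally, \eqref{A} implies
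the estimate by Theorem \ref{thm:main}.
\end{proof}

\subsection{Optimality of the logarithm}

We need a small set of jumps that damps a wide band of frequencies, although its short
integer combinations stay well separated.

\begin{lemma}\label{lem:random}
Let $\theta\in(0,1)$. There is $\eps>0$ such that for all large $j$, with $R:=2^j$ and
$n:=256j$, one can find $z=(z_1,\dots,z_n)\in(0,R^{-\theta}]^n$ satisfying
\begin{align}
 \frac1n\sum_{i=1}^n(1-\cos\xi z_i)&\ge\frac14
 &&\text{for }2R^\theta\le|\xi|\le R^2,\label{eq:gap}\\
 |k\cdot z|&\ge\frac jR
 &&\text{for }k\in\Z^n,\ 0<|k|_1\le4\eps n.\label{eq:sep}
\end{align}
\end{lemma}

\begin{proof}
Take the $z_i$ independent and uniformly distributed. For $|\xi|\ge2R^\theta$, the average in
\eqref{eq:gap} has mean at least $1/2$. By Hoeffding's inequality, it is less than $3/8$ with
probability at most $\e^{-n/128}=\e^{-2j}$. It is even and $1$-Lipschitz in $\xi$. A union
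bound over a grid of mesh $1/8$ shows that \eqref{eq:gap} fails with probability at most
$9R^2\e^{-2j}$, which tends to $0$.

For $k\ne0$, the density of $k\cdot z$ is at most $R^\theta$, so
$\PP(|k\cdot z|<j/R)\le2jR^{\theta-1}$. The number of $k$ with $|k|_1\le4\eps n$ is at most
\[
 \eps^{-4\eps n}\sum_{k\in\Z^n}\eps^{|k|_1}
 =\Big(\eps^{-4\eps}\,\frac{1+\eps}{1-\eps}\Big)^n\le R^{(1-\theta)/2},
\]
provided that $\eps=\eps(\theta)$ is small. Hence the probability that \eqref{eq:sep} fails
also tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
It suffices to treat $d=1$. In higher dimensions one takes independent copies of the process
as coordinates, and functions of $x_1$ only.

Fix $\theta\in(\alpha/\alpha',1)$. For large $j$, take $R,n,z$ from Lemma \ref{lem:random} and
set
\[
 \sigma_j:=\frac{(\sqrt j\,R)^\alpha}{2n}\sum_{i=1}^n(\delta_{z_i}+\delta_{-z_i}),\qquad
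 H_j:=\Big\{y:\frac1{\sqrt j\,R}<|y|<\frac{j^{1/\alpha}}R\Big\},\qquad
 \Lambda_j:=\frac{R^\alpha}{j^{1-\alpha/2}} .
\]
The numbers
$\int y^2\dd\sigma_j\le\int|y|^{\alpha'}\dd\sigma_j\le j^{\alpha/2}2^{(\alpha-\theta\alpha')j}$
are summable in $j$, while $\Lambda_j\to\infty$. We can thus choose an infinite set $J$ of large
integers, so sparse that
\begin{equation}\label{eq:sparse}
 \sum_{l\in J,\,l<j}\sigma_l(\R)+4^j\sum_{l\in J,\,l>j}\int y^2\,\dd\sigma_l\le\Lambda_j,
 \qquad j\in J .
\end{equation}
Let $L$ be the symmetric pure jump generator with L\'evy measure
\[
 \nu:=\nu_0+\sum_{j\in J}\sigma_j,\qquad
 \nu_0(\dd y):=\mathbf 1_{[-1,1]\setminus\bigcup_{j\in J}H_j}(y)\,\frac{\dd y}{|y|^{1+\alpha}} .
\]
Then $\int|y|^{\alpha'}\dd\nu<\infty$. To check \eqref{B}, let $|\xi|\ge2$. If the set
$\{y:1\le|\xi y|\le2\}$ meets none of the gaps $H_j$, $j\in J$, it contributes at least
$c|\xi|^\alpha$ to $\Psi(\xi)$. If it meets $H_j$, then
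$j^{-1/\alpha}R\le|\xi|\le2\sqrt j\,R$, and \eqref{eq:gap} gives
$\Psi(\xi)\ge\frac14(\sqrt j\,R)^\alpha\ge c|\xi|^\alpha$.

Fix a real Schwartz function $K$ with $K(0)=1$ and spectrum in $\{1/2<|\xi|<3/4\}$. For
$j\in J$, define
\[
 w_j(x):=\sum_{k\in\Z^n}a_k\,K\big(R(x-k\cdot z)\big),\qquad
 a_k:=\Big(1-\frac{|k|_1}{\eps n}\Big)_+ .
\]
Then $\Delta_jw_j=w_j$, and $\Delta_lw_j=0$ for $l\ne j$. By \eqref{eq:sep}, the points
$Rk\cdot z$ with $|k|_1\le2\eps n$ are at mutual distance at least $j$. For large $j$, it
follows that
\[
 w_j(0)\ge\tfrac12,\qquad\|w_j\|_\infty\le C,\qquad\|w_j''\|_\infty\le CR^2 .
\]
Translating $w_j$ by $\pm z_i$ replaces $a_k$ by $a_{k\pm e_i}$. The difference of these
coefficients is at most $1/(\eps n)$, and it vanishes for $|k|_1>2\eps n$. Hence
$\|D_{\pm z_i}w_j\|_\infty\le C/j$, and $\sigma_j$ contributes at most $C\Lambda_j$ to
$\|Lw_j\|_\infty$. Because of the gap $H_j$, the contribution of $\nu_0$ is at most
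\[
 C\int(1\wedge R^2y^2)\,\nu_0(\dd y)
 \le CR^2(\sqrt j\,R)^{\alpha-2}+Cj^{-1}R^\alpha\le C\Lambda_j .
\]
The other $\sigma_l$ are controlled by \eqref{eq:sparse}. Altogether,
$\|Lw_j\|_\infty\le C\Lambda_j$.

Put $w:=\sum_{j\in J}2^{-\beta j}\Lambda_j^{-1}w_j$. This function is bounded and Lipschitz,
since $\alpha+\beta>1$. Also $Lw\in C^\beta$, because $L$ does not enlarge spectra. Then
$u:=tw$ solves \eqref{eq:PDE} with $h:=w+t(\lambda w-Lw)\in L^\infty_TC^\beta_x$, and
\[
 \|\Delta_ju(T)\|_\infty\ge\frac T2\,j^{1-\alpha/2}\,2^{-(\alpha+\beta)j},\qquad j\in J.
 \qedhere
\]
\end{proof}

\subsection{Necessity of the Dini condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
For any $c_0>0$, take
\[
 h(x):=\arctan x_1,\qquad b(x):=(b_1(x_1),0,\dots,0),\qquad
 b_1(y):=c_0\operatorname{sgn}(y)\,\omega(|y|\wedge1).
\]
Suppose that $u$ is a Lipschitz solution. Let $u_n$ be the solution with drift $\varrho_n*b$
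and source $h$. By \eqref{eq:FK} and the monotonicity of one-dimensional flows, $u_n(t,\cdot)$
is an odd, non-decreasing function of $x_1$ alone. Applying \eqref{eq:sup} to $u-u_n$ gives
$\|u-u_n\|_\infty\le T\|b-\varrho_n*b\|_\infty\|\nabla u\|_\infty\to0$. So $u$ has the same
properties, and we may assume that $d=1$.

Let $p_s(y)=s^{-1/\alpha}p_1(s^{-1/\alpha}y)$ be the density of $Z_s$. It is a smooth mixture of
centered Gaussian densities, so $p_1'<0$ on $(0,\infty)$. For $x>0$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 u(t,x)=\int_0^t\e^{-\lambda s}\int_0^\infty\big(p_s(x-y)-p_s(x+y)\big)
 \big(h(y)+b_1(y)\p_yu(t-s,y)\big)\,\dd y\,\dd s ,
\end{equation}
and every term is non-negative. Keeping only $h$, we find $c_1>0$ such that $u(t,x)\ge c_1x$
on $[T/2,T]\times[0,1]$. Put $\Lambda:=\|\p_xu\|_\infty$ and $\eta:=c_1/(2\Lambda)$. Then
\[
 \int_{\eta r}^r\p_yu(t,y)\,\dd y\ge\frac{c_1r}2,\qquad t\in[T/2,T],\quad r\le1 .
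\]
For $r=s^{1/\alpha}\le1$ and $y\in[\eta r,r]$, we have $|p_s'(y)|\ge cr^{-2}$ and
$b_1(y)\ge c_0\eta\,\omega(r)$. Now keep only the drift term in \eqref{eq:duhamel}, take $t=T$,
divide by $x$, and let $x\downarrow0$. Fatou's lemma gives
\[
 \Lambda\ge c\int_0^{1\wedge(T/2)}s^{-1/\alpha}\omega(s^{1/\alpha})\,\dd s .
\]
The substitution $s=r^\alpha$ shows that the integral is infinite, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}

\subsection{Small critical drifts}

\begin{proof}[Proof of Theorem \ref{thm:crit}(i)]
By \eqref{eq:small}, $[b]_\omega\le1$ for the modulus
$\omega(r):=\eps_0r^{1-\alpha}+2\|b\|_\infty r/r_1$. Choose $j_1\ge j_0$ such that
$\omega_j\le2\eps_02^{-(1-\alpha)j}$ for $j\ge j_1$. We first prove a commutator bound of a
standard type (compare \cite{CZZ17}): for $P=P_{j,m}$ or $P=S_j$,
\begin{equation}\label{eq:comm2}
 \|\mathcal C_Pu\|_\infty\le C(d,\alpha,s)\,\eps_0\,2^{(\alpha-s)j}\|u\|_{C^s},
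 \qquad j\ge j_1 .
\end{equation}
Write $u=S_{j+3}u+\sum_{k>j+3}\Delta_ku$. The first term is handled by \eqref{eq:comm}, since
$\|\nabla S_{j+3}u\|_\infty\le C2^{(1-s)j}\|u\|_{C^s}$. For $k>j+3$, the operator $P$
annihilates both $\Delta_ku$ and $S_{k-3}b\cdot\nabla\Delta_ku$. Hence
\[
 \|\mathcal C_P\Delta_ku\|_\infty=\big\|P\big((b-S_{k-3}b)\cdot\nabla\Delta_ku\big)\big\|_\infty
 \le C\eps_02^{(\alpha-s)k}\|u\|_{C^s}.
\]
As $s>\alpha$, summing over $k$ proves \eqref{eq:comm2}.

Apply Lemma \ref{lem:dyadic} to \eqref{eq:v}, and use \eqref{eq:basic} and \eqref{eq:comm2}. We
obtain
\[
 2^{sj}\|\Delta_ju\|_\infty
 \le C(d,\alpha,s,\kappa)\big(\|f\|_{C^s}+\|h\|_{C^{s-\alpha}}+\eps_0\|u\|_{C^s}\big),
 \qquad j\ge j_1 .
\]
The lower blocks are controlled by \eqref{eq:sup}. For small $\eps_0$, this gives
\eqref{eq:crit}.

Weak existence follows from the usual tightness argument, since $b$ is bounded and uniformly
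continuous in $x$. For uniqueness, fix $t\in(0,T]$ and $f\in C_b^\infty$. Put
$\tilde b(r,x):=b(t-r,x)$ and $b_n:=\varrho_n*\tilde b$. Let $u_n$ be the regular solution on
$[0,t]$ with drift $b_n$, initial value $f$, $\lambda=0$ and $h=0$. The drifts $b_n$ satisfy
\eqref{eq:small}, so $\sup_n\|u_n\|_{C^s}<\infty$. For $w_n:=S_nu_n$, we have
\[
 \p_rw_n-Lw_n-\tilde b\cdot\nabla w_n
 =\big[S_n(b_n\cdot\nabla u_n)-S_nb_n\cdot\nabla w_n\big]+(S_nb_n-\tilde b)\cdot\nabla w_n .
\]
By \eqref{eq:comm2} and \eqref{eq:basic}, the right side is $O(2^{(\alpha-s)n})$ uniformly. For
any weak solution $X$ and any $r<t$, It\^o's formula therefore gives
\[
 \E[f(X_t)\mid\mathcal F_r]=\lim_{n\to\infty}w_n(t-r,X_r)\quad\text{in }L^\infty .
\]
The functions $w_n$ do not depend on the solution. By induction on the number of times, all
finite-dimensional distributions of $X$ are determined.
\end{proof}

\subsection{A large critical drift}

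From now on $Z$ is as in Theorem \ref{thm:crit}(ii), so it is the sum of its jumps. Write
$\osc_IZ:=\sup_{s,t\in I}|Z_t-Z_s|$. For every interval $I$ and $r\le1$,
\begin{equation}\label{eq:osc}
 \PP(\osc_IZ>r)\le|I|\int\Big(1\wedge\frac{|z|}r\Big)\nu(\dd z)\le C_Z|I|\,r^{-\alpha}.
\end{equation}

The spatial profile of our waves is
\[
 V(x):=(-1)^{\lfloor x\rfloor}\operatorname{dist}(x,\Z)^{1-\alpha/2}.
\]
It is odd and $(1-\alpha/2)$-H\"older, with $|V|\le1$ and $V(x+1)=-V(x)$. We choose constants in
the following order. First let
\[
 K:=16\int_0^1\frac{\dd x}{V(x)},\qquad m:=\lceil2K+5\rceil,\qquad\sigma:=\frac1{120Km}.
\]
For an integer $M\ge2$, put $\eps:=M^{1-1/\alpha}$ and $a:=\eps/(20m)$. Since $\alpha<1$, we can
fix $M$ so large that
\begin{equation}\label{eq:M}
 \eps\le\tfrac12,\qquad M\ge20m(3+6Km),\qquad V(a)\ge8\eps .
\end{equation}
Then set $\eta:=\min\{a/2,\sigma\}$, and fix $\ell\in(0,1)$ with
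\begin{equation}\label{eq:ell}
 m\ell\le T,\qquad C_Z\,m\,\eta^{-\alpha}\ell^{1-\alpha}\le\frac1{2M^2}.
\end{equation}
The time and space scales are
\[
 \tau_n:=\ell M^{-n},\qquad\ell_n:=\ell M^{-n/\alpha},\qquad\text{so that}\qquad
 \ell_n/\tau_n=\eps^n=(\ell_n/\ell)^{1-\alpha}.
\]

The temporal profile is a Lipschitz function $\theta$ with $\theta(s+1)=-\theta(s)$, such that
$0\le\theta\le1$ on $[0,1]$ and
\[
 \theta=0\ \text{ on }[0,\tfrac12+\sigma]\cup[1-\sigma,1],\qquad
 \theta=1\ \text{ on }[\tfrac12+2\sigma,1-2\sigma].
\]
Define
\[
 B(s,x):=K\sum_{n\ge0}\eps^n\,\theta(s/\tau_n)\,V(x/\ell_n),\qquad(s,x)\in\R^2 .
\]
This function is bounded. Since $\tau_n\ge\ell_n$, its values at two points at distance $r$
differ by at most
\[
 C\sum_{n\ge0}\ell_n^{1-\alpha}\min\{1,(r/\ell_n)^{1-\alpha/2}\}\le Cr^{1-\alpha}.
\]
Thus $B\in C^{1-\alpha}(\R^2)$. We define the drift $b$, together with a clock $\Theta$
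depending on the starting point $x$, by
\[
 \begin{array}{lll}
 b(t,y):=B(t,y),&\Theta_t:=t,&\text{if }d=1,\\[2pt]
 b(y):=(B(y_2,y_1),1,0,\dots,0),\quad&\Theta_t:=x_2+t+Z^2_t,\quad&\text{if }d\ge2 .
 \end{array}
\]
In both cases \eqref{eq:SDE} reduces to a scalar equation for the first coordinate:
\begin{equation}\label{eq:scalar}
 X_t=x_1+\int_0^tB(\Theta_s,X_s)\,\dd s+Z^1_t .
\end{equation}

\subsection{Amplification of a small bias}

We show that an arbitrarily small extra push to the right produces a displacement of fixed
size. Let $\delta>0$, and let $X$ be a scalar process such that $X-Z^1$ is Lipschitz in time and
\begin{equation}\label{eq:super}
 \frac{\dd}{\dd t}(X_t-Z_t^1)\ge B(\Theta_t,X_t)+\delta\quad\text{for a.e. }t .
\end{equation}
Choose $N$ with $(2K+2)\eps^N\le\delta$.

For $0\le n\le N$, an \emph{$n$-interval} is an interval $I=[km\tau_n,(k+1)m\tau_n]$ with $k$ a
non-negative integer. If $n<N$, it is the union of $M$ intervals of the next level, called its
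children. By downward induction on $n$, we call $I$ \emph{good} if $\osc_IZ\le\eta\ell_n$ and,
when $n<N$, at most one of its children fails to be good. We call $I$ \emph{free} if all coarser
waves are switched off on it, that is, $\theta(\Theta_t/\tau_l)=0$ for all $t\in I$ and $l<n$.
Goodness depends only on the increments of $Z$ within $I$. The next lemma is a pathwise
statement.

\begin{lemma}\label{lem:amplify}
The increment of $X$ over any good and free $n$-interval is at least $\ell_n$.
\end{lemma}

\begin{proof}
For $n=N$, the increment is at least
$m\tau_N(\delta-2K\eps^N)-\eta\ell_N\ge(2m-\eta)\ell_N\ge\ell_N$.

Let $n<N$, assume the lemma at level $n+1$, and let $I=[t_*,t_*+m\tau_n]$ be good and free. For
$t\in[0,m]$, introduce the rescaled functions
\[
 \bar x(t):=\frac{X_{t_*+t\tau_n}}{\ell_n},\quad
 z(t):=\frac{Z^1_{t_*+t\tau_n}-Z^1_{t_*}}{\ell_n},\quad y:=\bar x-z,\quad
 s(t):=\frac{\Theta_{t_*+t\tau_n}}{\tau_n}.
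\]
Then $|z|\le\osc z\le\eta$ and $|s(t)-s(0)-t|\le\eta\eps^n\le\sigma$. The coarser waves vanish,
and the finer ones contribute at most $K\sum_{l\ge1}\eps^l\le2K\eps$. Hence
\begin{equation}\label{eq:y}
 y'\ge K\theta(s(t))\,V(y+z)-2K\eps\quad\text{a.e. on }[0,m].
\end{equation}
Put $t_k:=k-s(0)$ for $k\in\Z$. We claim that if $[t_k,t_{k+1}]\subset[0,m]$ and the integer $i$
has the parity of $k$, then
\begin{equation}\label{eq:step}
 y(t_k)\ge i-2a\quad\Longrightarrow\quad y(t_{k+1})\ge i+1-2a .
\end{equation}
Since $\theta(s+k)V(x+i)=\theta(s)V(x)$, we may translate the variables and assume that $k=i=0$,
$t_k=0$ and $|s(t)-t|\le\sigma$.

\emph{First half: the finer waves create a bias.} On $[0,1/2]$ we have $\theta(s(t))=0$, so the
children contained in $[0,1/2]$ are free. Children have rescaled length $m/M$, and at least
$M/(2m)-3$ of those in $[0,1/2]$ are good. By the induction hypothesis, $\bar x$ increases by at
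least $\ell_{n+1}/\ell_n=\eps/M$ over each of these. The rest of $[0,1/2]$ consists of at most
three intervals of length at most $m/M$. By \eqref{eq:y}, $\bar x$ decreases by at most
$2K\eps m/M+\eta$ over each of them. Using \eqref{eq:M}, we get
\[
 y(\tfrac12)-y(0)\ge\frac\eps{2m}-\frac{(3+6Km)\eps}M-4\eta\ge10a-a-2a .
\]
Therefore $y(1/2)\ge5a$.

\emph{Second half: the $n$-th wave amplifies it.} On $[1/2,1]$ we have $\theta(s(t))\ge0$, and
$\theta(s(t))=1$ on $J:=[\frac12+3\sigma,1-3\sigma]$. Whenever $y\in[a,1-a]$, the bounds
$|z|\le a/2$ and \eqref{eq:M} give $V(y+z)\ge V(y)/2\ge4\eps$. At such times, \eqref{eq:y} yields
\[
 y'\ge-2K\eps\ \text{ on }[\tfrac12,1]\setminus J,\qquad y'\ge\frac K4V(y)>0\ \text{ on }J .
\]
Each component of $[\frac12,1]\setminus J$ has length $3\sigma$, and $6K\eps\sigma=a$. Hence
$y\ge4a$ at the left end of $J$. During $J$, the time needed to reach $1-a$ is at most
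$\frac4K\int_0^1V^{-1}\dd x=\frac14\le|J|$, and $y$ cannot fall below this level again within $J$.
So $y\ge1-a$ at the right end of $J$, and $y(1)\ge1-2a$. This proves \eqref{eq:step}.

The interval $[0,m]$ contains $m-1$ consecutive intervals $[t_k,t_{k+1}]$. At the beginning
$t_k$ of the first one, choose $i$ with the parity of $k$ such that $y(t_k)-2<i\le y(t_k)$.
Iterating \eqref{eq:step}, we see that $y$ gains at least $m-3-2a$ over their union. The remainder
of $[0,m]$ has length $1$, and $y'\ge-2K$ there. Consequently,
\[
 \bar x(m)-\bar x(0)\ge m-3-2a-2K-\eta\ge1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(ii)]
Let $\pi_n$ be the probability that a given $n$-interval is not good. Since
$\tau_n\ell_n^{-\alpha}=\ell^{1-\alpha}$ for every $n$, \eqref{eq:osc} and \eqref{eq:ell} show that
the oscillation condition fails with probability at most $1/(2M^2)$. Distinct children are good
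independently of each other. Thus
\[
 \pi_N\le\frac1{2M^2},\qquad\pi_n\le\frac1{2M^2}+\binom M2\pi_{n+1}^2 ,
\]
and $\pi_n\le M^{-2}$ for all $n\le N$ by induction. The $0$-interval $[0,m\ell]$ is always free.
By Lemma \ref{lem:amplify}, every process satisfying \eqref{eq:super} obeys
\begin{equation}\label{eq:prob}
 \PP(X_{m\ell}-X_0\ge\ell)\ge1-M^{-2}\ge\tfrac34,
\end{equation}
however small $\delta>0$ is.

Now put
\[
 B_k(s,x):=\sup_{y\in\R}\{B(s,y)-k|x-y|\}+\frac1k .
\]
These functions are bounded, continuous and Lipschitz in $x$. They satisfy $B_k\ge B+1/k$ and
decrease uniformly to $B$. Let $X^k$ be the strong solution of \eqref{eq:scalar} with $B_k$ in
place of $B$. The comparison theorem for ordinary differential equations, applied to $X^k-Z^1$,
shows that $X^k$ decreases in $k$. The limit $X^+$ is adapted to $Z$, and it solves
\eqref{eq:scalar} by dominated convergence. Each $X^k$ satisfies \eqref{eq:super} with
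$\delta=1/k$, so \eqref{eq:prob} gives
\[
 \PP(X^+_{m\ell}\ge x_1+\ell)\ge\tfrac34 .
\]
Finally, $B$ is odd in its second variable. Apply the same construction to $(-x_1,-Z^1)$, with the
same clock $\Theta$, and change the sign of the result. We obtain a strong solution $X^-$ of
\eqref{eq:scalar} with $\PP(X^-_{m\ell}\le x_1-\ell)\ge\frac34$. The laws of $X^+$ and $X^-$ are
therefore different.
\end{proof}

\end{document}
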